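# The Computational Price of Correlated Predictors in Sparse Factor Regression and Its Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Predictors in multimodal studies are often strongly correlated. Suppose their variances are at most one and their covariance matrix has smallest eigenvalue $1/\kappa$. Exhaustive search then predicts an $s$-sparse linear response from $n$ observations with error $s\log p/n$, while the guarantee for the Lasso is $\kappa$ times larger. In this article, we ask how much of this loss a tractable method can remove, for prediction and for testing a whole modality. The answer depends on the number $N$ of covariate vectors available, with or without responses. When $N\gtrsim\kappa s^2\log p$, or the covariance is known, we give a convex program with error $\sqrt\kappa\,s\log p/n$. For low-degree polynomial tests, we prove that the factor $\sqrt\kappa$ is necessary, even if the loadings and latent factors are revealed. We also prove that the full factor $\kappa$ of the Lasso is necessary when $N\ll\kappa s^2$. The bounds match up to an arbitrarily small power of $\kappa$. The price of correlation therefore has exactly two exponents, $1$ and $1/2$, with a sharp transition between them.

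**Keywords:** Computational–statistical gap; Dantzig selector; Factor analysis; Low-degree polynomials; Restricted eigenvalue; Unlabeled data.

## 1 Introduction

Studies that record several types of data on the same subjects lead to regressions with many predictors and strong correlations among them. Sparsity handles the first difficulty. If the response depends on $s$ of the $p$ predictors, best subset selection has prediction error of order $s\log p/n$ under any correlation structure (Verzelen, 2012). The second difficulty appears when we insist on a tractable method. For standardized predictors whose covariance has smallest eigenvalue $1/\kappa$, the Lasso and the Dantzig selector are guaranteed an error of order $\kappa s\log p/n$ (Bickel et al., 2009; Raskutti et al., 2010). For the Lasso, this dependence on the design is real (van de Geer, 2018).

Factor adjustment is a popular remedy. Kneip and Sarda (2011) and Fan et al. (2020) separate the latent factors from the idiosyncratic components before selecting variables. Li and Li (2019) developed this idea for multimodal data. They tested the significance of a modality, measured its contribution, and weighed the benefit of factor analysis against its cost. Their model has a fixed number of factors, and their test of a modality has no power against coefficients orthogonal to the loadings. Other structures that efficient methods can exploit include sparse precision matrices with small treewidth, few outlying eigenvalues, and randomly placed supports (Kelner et al., 2021, 2023; Chandrasekaran et al., 2025). These results do not say what can be done for a general covariance matrix.

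The existing lower bounds do not settle that question either. Zhang et al. (2014) showed, under a complexity assumption, that polynomial-time estimators with sparse output must lose a factor depending on the restricted eigenvalue of a particular fixed design. Gupte et al. (2024) related such estimators to lattice problems. For estimators with dense output, there are lower bounds against separable penalties and preconditioned Lassos (Zhang et al., 2017; Kelner et al., 2021). The closest results to ours are those of Kelner et al. (2024) and Buhai et al. (2024). They gave low-degree evidence that about $s^2$ observations are needed for a Gaussian design, with no restriction on the form of the estimator. That bound does not grow with $\kappa$.

In this article, we determine the dependence on $\kappa$. We allow $N\ge n$ covariate vectors, of which $n$ come with a response. Table 1 gives the resulting rates, which apply to the prediction error and to the smallest contribution of a modality that can be detected.

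| Information on the covariates | Exhaustive search | Tractable methods |
|---|---|---|
| $N\ll\kappa s^2$ | $s\log p/n$ | $\kappa\, s\log p/n$ |
| $N\gg\kappa s^2$, or known covariance | $s\log p/n$ | $\sqrt\kappa\, s\log p/n$ |

*Table 1. The last column is attained in polynomial time (Theorems 1 and 2). It is optimal for low-degree tests, up to an arbitrarily small power of $\kappa$ (Theorem 3).*

The table contains three findings. First, the Lasso rate can be improved for every covariance matrix once enough covariate vectors are available. Second, the improvement stops at $\sqrt\kappa$, even with an exact factor decomposition in hand. Third, with fewer covariate vectors the Lasso rate is already optimal. The lower bounds are unconditional theorems about polynomial tests. Extending them to all polynomial-time algorithms requires the low-degree conjecture, as in Kelner et al. (2024).

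Our estimator combines the Dantzig selector (Candès and Tao, 2007) with weights of the kind used for debiasing (Zhang and Zhang, 2014; Javanmard and Montanari, 2014). We have not seen its consequence for prediction before. The main technical step is a layered random factor model that makes the upper bounds tight. For an unknown covariance, we combine this model with a negative spike, a device due to Kelner et al. (2024) and Buhai et al. (2024). Our second moment calculation separates small and large overlaps, as in Bandeira et al. (2022).

We write $\|a\|_1,\|a\|_2,\|a\|_\infty$ for the usual vector norms, $\|a\|_0$ for the number of nonzero entries, and $\|a\|_\Sigma^2=a'\Sigma a$. For a matrix, $\|\cdot\|_{\max}$ is the largest absolute entry and $\|\cdot\|_{\rm op}$ is the operator norm. The $j$th coordinate vector is $\mathbf e_j$. The constant $C$ may change from line to line, and we assume $p\ge3$.

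Section 2 states the model. Sections 3 and 4 give the estimator and the test. Section 5 presents the lower bounds, and Section 6 constructs the model behind them. Section 7 discusses limitations. All proofs are in the Supplementary Materials.

## 2 Regression model with correlated modalities

Let $x=(x_1',\dots,x_M')'\in\mathbb R^p$ collect $M$ modalities. We assume
$$
x\sim N(0,\Sigma),\qquad y=x'\beta^*+\epsilon,\qquad \epsilon\sim N(0,\sigma^2),
$$
with $\epsilon$ independent of $x$. We observe independent covariate vectors $X_1,\dots,X_N$, and the responses $Y_1,\dots,Y_n$ of the first $n$ subjects. Ordinary supervised regression is the case $N=n$. We also consider the case where $\Sigma$ is known.

**Condition 1.** $\max_j\Sigma_{jj}\le1$ and $\lambda_{\min}(\Sigma)\ge1/\kappa$.

**Condition 2.** $\|\beta^*\|_0\le s$ and $\mathrm{var}(y)\le1$.

The two upper bounds of one fix the scale. Condition 1 places no further bound on the largest eigenvalue. It holds for a factor model $x=\Lambda f+u$, with any number of factors of any strength, if the variances are at most one and $\mathrm{var}(u)\succeq I/\kappa$. A large $\kappa$ then means that the factors account for almost all of the variation. We impose no condition on the smallest nonzero coefficient.

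The loss of an estimator is its excess prediction error $\|\hat\beta-\beta^*\|_\Sigma^2$. Following Li and Li (2019), we measure the contribution of the $m$th modality by
$$
\sigma^2_{m|-m}=\mathrm{var}(x_m'\beta_m^*\mid x_{-m})=\min_{\beta:\,\beta_m=0}\|\beta^*-\beta\|_\Sigma^2 .
$$

## 3 Estimation

First, we explain where $\sqrt\kappa$ comes from. Suppose $\|\beta^*\|_\Sigma=1$ and $\|\beta^*\|_2^2=W$. Since $1\le\|\beta^*\|_1\|\Sigma\beta^*\|_\infty$, some predictor has squared correlation at least $1/(sW)$ with $y$. Since $\Sigma^{-1}x$ has covariance $\beta^*$ with $y$, some coordinate of $\Sigma^{-1}x$ has squared correlation at least $W/(s\kappa)$ with $y$. The larger of these two numbers is at least $1/(s\sqrt\kappa)$. We should therefore use the original and the decorrelated predictors together.

Next, we construct decorrelated predictors $V_i\in\mathbb R^p$. If $\Sigma$ is known, set $V_i=\Sigma^{-1}X_i$, $\hat\Sigma=\Sigma$ and $\hat\Gamma=I$. Otherwise, put the $N$ covariate vectors in a uniformly random order, and for each $j$ solve
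$$
\min_{V_{1j},\dots,V_{Nj}}\Big\|\frac1N\sum_{i=1}^NV_{ij}X_i-\mathbf e_j\Big\|_\infty
\quad\text{subject to}\quad
\sum_{i=1}^NV_{ij}^4\le256\kappa^2N,\quad \max_i V_{ij}^2\le6\kappa\log(pN).\tag{1}
$$
Then restore the original order, and set $\hat\Sigma=N^{-1}\sum_iX_iX_i'$ and $\hat\Gamma=N^{-1}\sum_iV_iX_i'$.

Finally, let $\hat\mu=n^{-1}\sum_{i\le n}X_iY_i$ and $\hat\psi=n^{-1}\sum_{i\le n}V_iY_i$. Our estimator solves the linear program
$$
\min_\beta\|\beta\|_1\quad\text{subject to}\quad
\|\hat\mu-\hat\Sigma\beta\|_\infty\le\lambda,\qquad
\|\hat\psi-\hat\Gamma\beta\|_\infty\le\lambda\sqrt\kappa .\tag{2}
$$
We set $\hat\beta=0$ if the program is infeasible. Without the second constraint, (2) is a Dantzig selector.

**Theorem 1.** *Suppose Conditions 1 and 2 hold. There are universal constants $C_1$ and $C$ such that, with $\lambda=C_1\sqrt{(\log p)/n}$, each of the following holds with probability at least $1-C/p$.*

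*(a) If $\Sigma$ is known and $n\ge\log p$, then $\|\hat\beta-\beta^*\|_\Sigma^2\le C\sqrt\kappa\,s(\log p)/n$.*

*(b) If $\Sigma$ is unknown, $n\ge\log^3(pN)$ and $N\ge C\kappa s\log p$, then $\|\hat\beta-\beta^*\|_\Sigma^2\le C\kappa s(\log p)/n$.*

*(c) If $\Sigma$ is unknown, $n\ge\log^3(pN)$ and $N\ge C\kappa s^2\log p$, then $\|\hat\beta-\beta^*\|_\Sigma^2\le C\sqrt\kappa\,s(\log p)/n$.*

We make three remarks. First, one estimator attains both (b) and (c), and it does not use $s$. Second, part (c) assumes no structure on $\Sigma^{-1}$ and allows $N$ to be far smaller than $p$. It applies without any unlabeled data once $n\gtrsim\kappa s^2\log p$. Third, $\hat\beta$ need not be $s$-sparse, so the lower bound of Zhang et al. (2014) does not apply to it.

## 4 Hypothesis test of a whole modality

We now test $H_0:\beta_m^*=0$. Let $\hat\beta^-$ be the estimator (2) computed without the $m$th modality, using the same tuning constants, and extended by zeros. Take $n_0=\lceil16\log p\rceil$ further covariate vectors $\tilde X_i$, independent of the rest, and define
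$$
\mathcal T=\frac1{n_0}\sum_{i=1}^{n_0}\{\tilde X_i'(\hat\beta-\hat\beta^-)\}^2 .
$$

**Theorem 2.** *Suppose the assumptions of one part of Theorem 1 hold, and let $r_n$ be the error bound in that part. Reject $H_0$ when $\mathcal T>8r_n$. The type I error is at most $C/p$, and the power is at least $1-C/p$ whenever $\sigma^2_{m|-m}>25r_n$. If $\Sigma$ is known, then $\hat\sigma_{m|-m}=\min_{\beta_m=0}\|\hat\beta-\beta\|_\Sigma$ satisfies $|\hat\sigma_{m|-m}-\sigma_{m|-m}|\le\sqrt{r_n}$ with probability at least $1-C/p$.*

The power depends on the alternative only through the contribution of the modality. In particular, the test detects signals that are orthogonal to the loadings. Estimating $\sigma^2_{m|-m}$ is at least as hard as testing whether it is zero, so we state the lower bounds for testing.

## 5 Computational lower bounds

We use the low-degree framework (Hopkins, 2018; Kunisky et al., 2019). Two sequences of distributions $P$ and $Q$ are *indistinguishable at degree $D$* if, uniformly over polynomials $\varphi$ of degree at most $D$,
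$$
|E_P\varphi-E_Q\varphi|=o(1)\sqrt{\mathrm{var}_Q(\varphi)} .
$$
Degree $(\log p)^{1+c}$ is the customary proxy for polynomial time.

**Theorem 3.** *Fix $\eta\in(0,1)$ and $C_0>1$. There is $c>0$ with the following property. Let $\kappa\to\infty$, and let $s,n,N,\rho$ depend on $\kappa$, with $\kappa^\eta\le s\le\kappa^{C_0}$, $n\le N\le\kappa^{C_0}$ and $0<\rho<1$. Suppose that either*

*(a) $\rho\le\kappa^{1/2-\eta}s/n$; or*

*(b) $\rho\le\kappa^{1-\eta}s/n$ and $N\le\kappa^{1-\eta}s^2$.*

*Then there are a dimension $p$ with $\log p\le\kappa^\eta$ and two priors on $(\Sigma,\beta^*,\sigma)$ such that:*

*(i) under both priors, $\mathrm{var}(y)=1$, and Conditions 1 and 2 hold with probability tending to one;*

*(ii) $\beta^*=0$ under the first prior, and $\|\beta^*\|_\Sigma^2=\rho$ under the second;*

*(iii) the two distributions of the data are indistinguishable at degree $(\log p)^{1+c}$.*

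*In case (a), the covariates follow a factor model with independent idiosyncratic components. Statement (iii) then remains true if $\Sigma$, the loadings, the factors and the idiosyncratic components are added to the data.*

We make several remarks.

First, if all $p$ predictors form the $m$th modality, then $\sigma^2_{m|-m}=\rho$. Since $\log p\le\kappa^\eta$, the separation required by Theorem 2 exceeds the bounds in Theorem 3 by at most a factor $C\kappa^{2\eta}$. The two thresholds on $N$ also differ by at most this factor. As $\eta$ is arbitrary, the powers of $\kappa$, $s$ and $n$ in Table 1 are exact, and so is the location of the transition.

Second, take $\rho=0.99$. Low-degree tests then need about $s\kappa$ responses in the supervised problem and about $s\sqrt\kappa$ when $\Sigma$ is known. Exhaustive search needs only about $s\log p$. For $s=\lceil\kappa^\eta\rceil$ and small $\eta$, the gap exceeds any fixed power of $s\log p$.

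Third, case (a) limits what factor adjustment can achieve. The test receives the exact factor decomposition and still pays $\sqrt\kappa$.

Finally, the low-degree conjecture predicts that no polynomial-time algorithm distinguishes the two distributions. If it holds for this model, the same limits apply to prediction by any vector $\hat\beta$, sparse or not. Indeed, an estimator with loss below $\rho/25$ gives a test through the argument of Theorem 2 with $\hat\beta^-=0$. We do not prove the conjecture, and some general forms of it are false (Holmgren and Wein, 2021; Buhai et al., 2025).

## 6 A least favorable factor model

We need a sparse vector $w$ and a matrix $A$ with bounded column norms such that $\|Aw\|_2=1$ and $\|w\|_2^2\approx\sqrt\kappa$. This is the balance point found in Section 3. We also need $w$ to be hard to locate when $A$ is given.

The basic step arranges a signal in a square array, and writes each entry as the sum of a row contribution and a column contribution. The two contributions carry large random masks of opposite signs. Each row and each column is generated from a much shorter vector, hidden among many decoys. One step divides the length of the signal by about $h^2$ and multiplies its squared norm by about $h$. We then repeat the step.

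**Parameters.** Let $T=\lceil64/\eta\rceil$, $R=2^T$, $L=TR$ and $c_L=8^L+1$. For an integer $h$, put
$$
k=h^5,\qquad b=k^{2R+2},\qquad K=k^{4R+2}h^{2L},\qquad s_0=2^Lk^{4R+2},\qquad \delta=\frac1{4\sqrt h}.
$$
Choose the largest $h$ with $2c_LK\le\kappa$, and let $q=\lfloor s/s_0\rfloor$. For large $\kappa$,
$$
K\asymp\kappa,\qquad k\le s_0\le h^{32R}\le\kappa^{\eta/4},\qquad q\ge s/(2s_0).\tag{3}
$$
From here on, constants may depend on $\eta$ and $C_0$, and $h$ is large.

**Nodes and arrays.** A *node* is a block of coordinates, and its *length* is the number of coordinates. Level $0$ has $q$ nodes of length $K$, called *roots*. Levels $1,\dots,L$ are grouped into $R$ rounds of $T$ levels. The $t$th level of a round uses square arrays of side $g=k^{2^{T-t}}$. Their entries, called *cells*, are blocks of coordinates from the previous level, chosen as follows.

- If $t=1$, each node of the previous level is cut into $g^2$ cells of equal length, which form one array.
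- If $t>1$, each array of the previous level has side $g^2$. Its $g^2$ row nodes are the cells of one new array, and its $g^2$ column nodes are the cells of another.

An array with cells of length $\ell$ creates one node for each row and one for each column. These nodes have length $d=g\ell/h^2$. The *line* of such a node is the set of $g$ cells in its row or column. Every node and cell originates from a unique root.

**Labels and addresses.** A *label* for a root is a string of $b/k$ bits. A label for a node created by an array of side $g$ is a string of $b/g$ bits. A node lies *below* a node $e$ if it contains a cell of the line of $e$, or if it lies below a node that does. An *address* of $e$ is an assignment of labels to $e$ and to all nodes below it. An address of $e$ therefore determines an address of each node below $e$.

**Loadings.** Let $E_l$ be the Euclidean space with one copy of the coordinates of $e$ for each node $e$ of level $l$ and each address $\alpha$ of $e$. For $l\ge1$, attach to each pair $(e,\alpha)$ a matrix $G_{e,\alpha}\in\mathbb R^{g\ell\times d}$, whose rows are indexed by the coordinates in the line of $e$.

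Define a linear map $B_l:E_l\to E_{l-1}$ as follows. On the copy $(e,\alpha)$, it applies $G_{e,\alpha}/\sqrt{g\ell}$. It places each resulting cell in the node containing that cell, at the address determined by $\alpha$. Set $A=B_1\cdots B_L$ and $p=\dim E_L$. For $z=(f,u)\in E_0\times\mathbb R^p$, the covariate vector is
$$
x=c_L^{-1/2}\,(A'f+K^{-1/2}u).\tag{4}
$$

**The null distribution $Q$.** All entries of all matrices $G_{e,\alpha}$, all vectors $z$ and all responses are independent standard normal variables. Thus $\beta^*=0$.

**The alternative distribution $P$.** Give each node $e$ an independent uniform label and an independent uniform sign vector $\xi_e\in\{-1,1\}^{d}$, where $d$ is its length. Let $\omega$ denote all these choices. The labels determine a *true address* $\alpha_e$ for every node. The matrices remain standard normal, with one exception. Consider a coordinate $i$ of a cell, with sign $\xi_i$, row node $e$ and column node $e'$. We set
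$$
\frac{(G_{e,\alpha_e}\xi_e)_i}{\sqrt d}=r_i+\delta\xi_i,\qquad
\frac{(G_{e',\alpha_{e'}}\xi_{e'})_i}{\sqrt d}=-r_i+\delta\xi_i,\tag{5}
$$
where the $r_i$ are independent standard normal variables. The components of these two matrix rows orthogonal to $\xi_e$ and $\xi_{e'}$ are left unchanged.

Let $\bar\xi_l\in E_l$ contain each sign vector of level $l$ at its true address, and zeros elsewhere. Define
$$
\theta=\frac{\bar\xi_0}{\sqrt{qK}},\qquad w=\frac{(2h^{3/2})^L\,\bar\xi_L}{\sqrt{qK}},\qquad
\phi=\frac{(\theta,K^{-1/2}w)}{\|(\theta,K^{-1/2}w)\|_2}.
$$
Set $\nu=1$ in case (a) of Theorem 3, and $\nu=K^{-1/2}$ in case (b). Given $\omega$, and independently of the matrices, draw each subject from
$$
z\sim N\{0,I-(1-\nu)\phi\phi'\},\qquad y=\sqrt{\rho/\nu}\;\phi'z+\epsilon,\qquad\epsilon\sim N(0,1-\rho).\tag{6}
$$

**Proposition 1.** *The construction has the following properties.*

*(a) Every cell and node has length at least $b$. Each root gives rise to at most $Ck^{2R}$ cells and nodes. The total length of all cells is at most $2qK$, and $\log p\le Cb/k$.*

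*(b) Under $P$, we have $Aw=\theta$, $\|w\|_0=qs_0$ and $\|w\|_2^2=(8h)^L\le\sqrt K$.*

*(c) Under $P$ and $Q$, conditionally on $\omega$ and the matrices, $(x,y)$ follows the model of Section 2, and statements (i) and (ii) of Theorem 3 hold.*

## 7 Discussion

For a general Gaussian design, our results identify both the benefit and the limit of decorrelation. It improves the factor $\kappa$ to $\sqrt\kappa$, and for low-degree tests it can do no more. The improvement requires about $\kappa s^2$ covariate vectors, which need not have responses. This gives a concrete target for studies in which covariates are cheaper to collect than outcomes.

Several questions remain. The lower bounds are proved for low-degree tests, and we have no reduction from a standard problem such as planted clique. They lose a factor $\kappa^\eta$, so they do not determine logarithmic terms. The least favorable model has many factors, and its dimension is exponential in a small power of $\kappa$. It would be useful to know whether the same exponents hold when $p$ is polynomial in $n$. Finally, our estimator takes $\kappa$ as an input, and we have not studied its choice from data.

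## 8 Supplementary Materials

### 8.1 Proof of Theorem 1

We use Bernstein's inequality in the following form. Let $Z,Z'$ be centered and jointly normal, with variances at most one. The average of $n\ge\log p$ independent copies of $ZZ'$ is within $C\sqrt{(\log p)/n}$ of its mean with probability at least $1-2p^{-3}$. All events below have probability at least $1-C/p$.

*Step 1: $\beta^*$ is feasible for (2).* Applying this inequality to $x_jy$ and to $x_j(x'\beta^*)$ gives $\|\hat\mu-\hat\Sigma\beta^*\|_\infty\le\lambda$, if $C_1$ is large. Each coordinate of $\Sigma^{-1}x$ has variance at most $\kappa$, and $E(\Sigma^{-1}xy)=\beta^*$. This gives the second constraint when $\Sigma$ is known.

Suppose $\Sigma$ is unknown, and let $V_i^*=\Sigma^{-1}X_i$. A normal tail bound shows that these weights satisfy the last constraint in (1). The $\ell_4$ norm is $1$-Lipschitz, so Gaussian concentration gives, for all $j$,
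$$
\Big(\sum_iV_{ij}^{*4}\Big)^{1/4}\le\sqrt\kappa\,\{(3N)^{1/4}+2\sqrt{\log p}\}\le4\sqrt\kappa\,N^{1/4}.
$$
Hence $V^*$ is feasible for (1). Since $E(V_i^*X_i')=I$, optimality in (1) implies
$$
\|\hat\Gamma-I\|_{\max}\le C\sqrt{\kappa(\log p)/N}.\tag{7}
$$

For the analysis, generate responses for all $N$ subjects. The same two bounds give $\sum_iY_i^4\le256N$ and $\max_iY_i^2\le6\log(pN)$. Therefore
$$
\frac1N\sum_iV_{ij}^2Y_i^2\le256\kappa,\qquad\max_i|V_{ij}Y_i|\le6\sqrt\kappa\log(pN).
$$
Now write
$$
(\hat\psi-\hat\Gamma\beta^*)_j=\Big(\frac1n\sum_{i\le n}V_{ij}Y_i-\frac1N\sum_{i\le N}V_{ij}Y_i\Big)+\frac1N\sum_{i\le N}V_{ij}\epsilon_i .
$$
Given the randomly ordered list of pairs $(X_i,Y_i)$, the weights are fixed and the labeled subjects form a uniform subset of size $n$. Bernstein's inequality remains valid for sampling without replacement. This is because such sampling does not increase the expectation of a continuous convex function of the sum (Hoeffding, 1963, Theorem 4). The term in parentheses is thus at most
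$$
C\sqrt{\kappa(\log p)/n}+C\sqrt\kappa\,\log(pN)(\log p)/n\le C\sqrt{\kappa(\log p)/n}
$$
in absolute value, for all $j$. Given the covariates, the last term is centered normal with variance at most $16\kappa/N$. This proves feasibility.

*Step 2: error bounds.* Let $\Delta=\hat\beta-\beta^*$, and let $S$ be the support of $\beta^*$. Since $\|\hat\beta\|_1\le\|\beta^*\|_1$, we have $\|\Delta\|_1\le2\|\Delta_S\|_1$. Together with the constraints in (2), this gives
$$
\|\Delta\|_1\le\min\{2s\|\Delta\|_\infty,\;2\sqrt{s\kappa}\,\|\Delta\|_\Sigma\},\qquad
\Delta'\hat\Sigma\Delta\le2\lambda\|\Delta\|_1,\qquad
\|\hat\Gamma\Delta\|_\infty\le2\lambda\sqrt\kappa .\tag{8}
$$

When $\Sigma$ is unknown, we use Theorem 1 of Raskutti et al. (2010). It states that, if $\max_j\Sigma_{jj}\le1$, then with probability at least $1-Ce^{-N/C}$,
$$
(v'\hat\Sigma v)^{1/2}\ge\tfrac14\|v\|_\Sigma-9\sqrt{(\log p)/N}\,\|v\|_1\quad\text{for all }v\in\mathbb R^p .
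$$
By (8) and $N\ge C\kappa s\log p$, it follows that $\|\Delta\|_\Sigma^2\le64\Delta'\hat\Sigma\Delta$. This inequality is trivial when $\Sigma$ is known. In both cases,
$$
\|\Delta\|_\Sigma^2\le128\lambda\|\Delta\|_1.\tag{9}
$$
Combining (9) with $\|\Delta\|_1\le2\sqrt{s\kappa}\|\Delta\|_\Sigma$ proves (b).

In parts (a) and (c), we have $\|\hat\Gamma-I\|_{\max}\le1/(4s)$, by definition or by (7). Then (8) gives
$$
\|\Delta\|_\infty\le2\lambda\sqrt\kappa+\frac{\|\Delta\|_1}{4s}\le2\lambda\sqrt\kappa+\frac12\|\Delta\|_\infty .
$$
Hence $\|\Delta\|_1\le8s\lambda\sqrt\kappa$. Substituting in (9) proves (a) and (c). ∎

### 8.2 Proof of Theorem 2

Given the two estimators, $\mathcal T$ is $\|\hat\beta-\hat\beta^-\|_\Sigma^2$ times a $\chi^2_{n_0}/n_0$ variable. The latter lies in $[1/2,2]$ with probability at least $1-2/p$.

Under $H_0$, the model without the $m$th modality satisfies Conditions 1 and 2. The proof of Theorem 1 applies to it, since its dimension is at most $p$. Both estimators are then within $\sqrt{r_n}$ of $\beta^*$ in the norm $\|\cdot\|_\Sigma$, and $\mathcal T\le8r_n$.

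Under the alternative, $\hat\beta^-_m=0$ implies
$$
\|\hat\beta-\hat\beta^-\|_\Sigma\ge\sigma_{m|-m}-\sqrt{r_n}>4\sqrt{r_n},
$$
so $\mathcal T>8r_n$. The last claim holds because the distance to a subspace is $1$-Lipschitz. ∎

### 8.3 Proof of Proposition 1

To prove (a), follow one round from a node of length $d_0$. Its $t$th level has $2^{t-1}$ arrays, each of total length $d_0/h^{2(t-1)}$. The round ends with $2^Tk$ nodes of length $d_0/(h^{2T}k)$. After $R$ rounds, each root has produced $(2^Tk)^R$ nodes of length $k^{3R+2}$, whose total length is $s_0$.

Within a round, lengths increase after the first cut, because $g>h^2$. That cut makes $k^R$ pieces from a node of length at least $k^{3R+2}$. So every length is at least $b$.

One round applied to one node creates at most $2^Tk^R$ cells, and there are at most $R(2^Tk)^{R-1}$ such applications per root. This gives the bound $Ck^{2R}$. The cells used at level $l$ have total length $qK(2/h^2)^{l-1}$, and these numbers sum to at most $2qK$.

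Next, consider a node created by an array of side $g$. At an earlier level of the same round with side $g'$, it has $g\cdot g^2\cdots\sqrt{g'}=g'/g$ nodes below it. Their labels have $b/g\le b/k$ bits in total. All paths downward from this round pass through the single node that was cut to start it. The same count therefore applies to each earlier round. An address has at most $(L+1)b/k$ bits, and $p\le qs_02^{(L+1)b/k}$. This proves (a).

To prove (b), note that each coordinate of level $l-1$ lies in exactly one cell. The masks in (5) cancel, so
$$
B_l\bar\xi_l=2\delta\sqrt{d/(g\ell)}\;\bar\xi_{l-1}=(2h^{3/2})^{-1}\bar\xi_{l-1}.
$$
Hence $Aw=\theta$. Moreover, $\|w\|_2^2=4^Lh^{3L}s_0/K=(8h)^L$, while $\sqrt K=k^{2R+1}h^L$.

To prove (c), we first bound the columns of $A$. Each $G_{e,\alpha}$ is a standard normal matrix, plus possibly a rank-one matrix of norm $\delta\sqrt{g\ell}$. By the Gaussian operator norm bound, $\|G_{e,\alpha}\|_{\rm op}\le2\sqrt{g\ell}$ with probability at least $1-e^{-g\ell/8}$. Since $g\ell\ge kb$ and there are at most $e^{Cb/k}$ matrices, all these bounds hold with probability tending to one.

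The successive images of a coordinate vector of $E_L$ use at most one address of each node. Each cell receives at most two contributions. Thus each $B_l$ multiplies the squared norm of such an image by at most $8$, and the columns of $A$ have squared norm at most $8^L$.

Let $\Sigma_0=A'A+K^{-1}I$ and $v_0=1+\|w\|_2^2/K$. Under $Q$, we have $\Sigma=\Sigma_0/c_L$, which satisfies Condition 1 on the event just described.

Under $P$, equation (4) and part (b) give $\sqrt{c_L}\,w'x=\sqrt{v_0}\,\phi'z$. By (6), the response follows the linear model with $\beta^*$ proportional to $w$. Its signal variance is $\rho$, and $\mathrm{var}(y)=1$. Also $w'\Sigma_0w=v_0$ and
$$
c_L\Sigma=\Sigma_0-\frac{1-\nu}{v_0}\Sigma_0ww'\Sigma_0,\qquad
(c_L\Sigma)^{-1}=\Sigma_0^{-1}+\frac{1-\nu}{\nu v_0}ww',
$$
where the second identity is the Sherman–Morrison formula. The first identity gives $\Sigma_{jj}\le1$. The second gives
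$$
\lambda_{\max}(\Sigma^{-1})\le c_L(K+\|w\|_2^2/\nu)\le2c_LK\le\kappa .
$$
Finally, $\|\beta^*\|_0=qs_0\le s$. ∎

### 8.4 Proof of Theorem 3

Statements (i) and (ii) follow from Proposition 1, and $\log p\le Cb/k\le\kappa^\eta$.

For (iii), we give the test all entries of the matrices $G_{e,\alpha}$, all $N$ vectors $z$, and the $n$ responses. Under $Q$, these are independent standard normal variables. We prove indistinguishability at degree $D=b/h^4$ in these variables.

This suffices for the following reason. The entries of $A$, $X_i$ and $\Sigma_0$ are polynomials of degree at most $2L$ in them, and $\Sigma=\Sigma_0/c_L$ in case (a). Moreover, $D=h^{10R+6}$ and $\log p\le Ch^{10R+5}$. So $D/(2L)\ge(\log p)^{1+c}$ with $c=1/(10R+6)$.

By (3), both cases of the theorem imply
$$
n\rho\nu\le q\sqrt K,\qquad N(1-\nu)\le\frac{q^2K}{320k}.\tag{10}
$$

Let $H_{\mathbf i}$ be the orthonormal Hermite polynomials under $Q$. By the Cauchy–Schwarz inequality, it is enough to show that $\sum_{1\le|\mathbf i|\le D}(E_PH_{\mathbf i})^2\to0$. Let $\omega$ and $\tilde\omega$ be independent draws of the labels and signs, and define the power series
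$$
F(\tau)=\sum_{j\ge0}F_j\tau^j=\sum_{\mathbf i}\tau^{|\mathbf i|}\,E_P(H_{\mathbf i}\mid\omega)\,E_P(H_{\mathbf i}\mid\tilde\omega).
$$
The sum we must bound equals $E\sum_{j=1}^DF_j$.

Given $\omega$, the subjects are independent. So are the groups of matrix rows that belong to different cell coordinates. Hence $F$ is a product of the factors in Lemmas 1 and 2 below. There is one factor for each subject and one for each cell coordinate.

For a node or cell $v$, let $d_v$ be its length, and let $S_v$ be the inner product of its sign vectors under $\omega$ and $\tilde\omega$. Put $Z_v=S_v^2/d_v$. For a node $e$ that is not a root, put $a_e=S_e/d_e$ if its two true addresses agree, and $a_e=0$ otherwise. These are the inner products that appear in Lemma 2. Let $\chi=\phi'\tilde\phi$, and let $J$ be the set of roots whose two labels agree.

Every address includes the label of the root. Thus $a_e=0$ unless $e$ originates from a root in $J$. Since $\|w\|_2^2/K\le K^{-1/2}$, we also have
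$$
|\chi|\le\frac1{q\sqrt K}\sum_{j\in J}\big(\sqrt{Z_j}+1\big).\tag{11}
$$
In particular, $F\equiv1$ when $J$ is empty.

Call the cells and the nodes of level $L$ *atoms*. The atoms partition all the signs, so their inner products $S_v$ are independent. Each node $e$ is a union of atoms, and the Cauchy–Schwarz inequality gives
$$
Z_e\le\sum_{\text{atoms }v\subseteq e}Z_v.\tag{12}
$$

We divide the rest of the proof into three steps.

*Step 1: large overlaps.* Let $\mathcal B$ be the event that at least one of the following occurs:

- an atom has $|S_v|>d_v/32$;
- in some array of side $g$, more than $g/h^3$ of the $2g$ nodes have the same label under $\omega$ and $\tilde\omega$;
- $|J|>k$.

Hoeffding's inequality and union bounds give
$$
\Pr(\mathcal B)\le Cqk^{2R}\big(e^{-b/2048}+2^{2k^{R/2}}2^{-b/h^3}\big)+q^k2^{-b}\le2^{-b/(2h^3)} .
$$

Take $\tau_0=1/\{20(qK+N)\}$. When $\omega=\tilde\omega$, all $F_j$ are nonnegative, and Lemmas 1 and 2 give
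$$
F(\tau_0)\le(1-2\tau_0)^{-4qK}(1-3\tau_0^2)^{-N/2}\le3 .
$$
In that case $\sum_{j\le D}F_j\le3\tau_0^{-D}$. By the Cauchy–Schwarz inequality, $|\sum_{j=1}^DF_j|\le3\tau_0^{-D}$ for every pair $(\omega,\tilde\omega)$. Since $\log(1/\tau_0)\le C\log h$, the event $\mathcal B$ contributes at most
$$
3\exp\{Cb(\log h)/h^4\}\,2^{-b/(2h^3)}\to0 .
$$

*Step 2: a bound outside $\mathcal B$.* Outside $\mathcal B$, we have $|a_e|\le1/32$ and $|\chi|\le1/32+K^{-1/2}\le1/16$. By Lemmas 1 and 2, $F$ is analytic on a neighborhood of the disk $|\tau|\le2$. Fix $\tau$ in this disk.

Consider an array of side $g$, with cell length $\ell$ and node length $d$. Let $v$ be a cell with row node $e$ and column node $e'$. Multiplying the bound of Lemma 2 over the coordinates of $v$, we see that its factor has modulus at most
$$
\exp\big\{2\delta^2(|a_e|+|a_{e'}|)\,|S_v|+24\ell\,|a_ea_{e'}|\big\}.
$$
Since $\delta^2=1/(16h)$ and $d=g\ell/h^2$,
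$$
2\delta^2|a_e||S_v|\le\frac1{16}\Big(\frac{d\,a_e^2}{g}+\frac{S_v^2}{\ell}\Big)\le\frac1{16}\Big(\frac{Z_e}{g}+Z_v\Big).
$$
At most $g/h^3$ of the $a_e$ in this array are nonzero. Summing over its cells therefore gives
$$
24\ell\sum_{e,e'}|a_ea_{e'}|\le6\ell\Big(\sum_e|a_e|\Big)^2\le\frac6h\sum_ed\,a_e^2\le\frac1{32}\sum_eZ_e ,
$$
where the single sums run over all $2g$ nodes. Each node has $g$ cells in its line, and each cell lies in two lines. The factor of the whole array thus has modulus at most
$$
\exp\Big\{\frac3{32}\sum_{\text{nodes }e}Z_e+\frac18\sum_{\text{cells }v}Z_v\Big\}.\tag{13}
$$
This factor equals one if the array originates from a root outside $J$.

By Lemma 1, the factor of all the subjects has modulus at most $\exp\{12n\rho\nu|\chi|+5N(1-\nu)\chi^2\}$. By (10), (11) and $|J|\le k$, the exponent is at most
$$
12\sum_{j\in J}\big(\sqrt{Z_j}+1\big)+\frac1{32}\sum_{j\in J}(Z_j+1)\le\sum_{j\in J}\Big(\frac{Z_j}{16}+C\Big).\tag{14}
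$$

Each atom lies in exactly one node and is a cell of at most one array. By (12), its total weight in (13) and (14) is at most $3/32+1/8<1/4$. Therefore, outside $\mathcal B$,
$$
\max_{|\tau|\le2}|F(\tau)|\le\prod_{j\in J}U_j,\qquad
U_j=\exp\Big\{C+\frac14\sum_{\text{atoms }v\text{ of root }j}Z_v\Big\}.
$$
Cauchy's estimate bounds $|F_i|$ by $2^{-i}$ times this maximum. Hence $|\sum_{i=1}^DF_i|\le\prod_{j\in J}U_j$ outside $\mathcal B$.

*Step 3: averaging.* For a standard normal variable $\zeta$,
$$
Ee^{Z_v/4}=E\exp\big(\zeta S_v/\sqrt{2d_v}\big)\le Ee^{\zeta^2/4}=\sqrt2 .
$$
By Proposition 1(a), it follows that $EU_j\le e^{Ck^{2R}}$. The $U_j$ are independent of each other and of $J$. Each root belongs to $J$ independently, with probability $2^{-b/k}=2^{-k^{2R+1}}$. The empty set $J$ contributes nothing, so the complement of $\mathcal B$ contributes at most
$$
E\Big[1\{J\ne\emptyset\}\prod_{j\in J}U_j\Big]\le\Big(1+2^{-k^{2R+1}}e^{Ck^{2R}}\Big)^q-1\to0 .
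$$
Here we used that $q$ is polynomial in $k$. Together with Step 1, this proves (iii). ∎

### 8.5 Additional technical lemmas

For two distributions $\mu,\tilde\mu$ on the same Euclidean space, write
$$
F_{\mu,\tilde\mu}(\tau)=\sum_{\mathbf i}\tau^{|\mathbf i|}E_\mu H_{\mathbf i}\,E_{\tilde\mu}H_{\mathbf i}.
$$

**Lemma 1.** *Let $\mu,\tilde\mu$ be the distributions of $(z,y)$ in (6) for unit vectors $\phi,\tilde\phi$, and let $\chi=\phi'\tilde\phi$. Then*
$$
F_{\mu,\tilde\mu}(\tau)=\big\{(1-\tau^2\rho\nu\chi)^2-\tau^2(1-\nu)^2\chi^2\big\}^{-1/2}.
$$
*For the distributions of $z$ alone, the same formula holds with $\rho=0$. If $|\chi|\le1/16$, the series converges on a neighborhood of $|\tau|\le2$, and on that disk*
$$
|F_{\mu,\tilde\mu}(\tau)|\le\exp\{12\rho\nu|\chi|+5(1-\nu)\chi^2\}.
$$

*Proof.* Write the two covariance matrices as $I+\Omega$ and $I+\tilde\Omega$. For small $\tau>0$, the distribution $N(0,I+\tau\Omega)$ has Hermite coefficients $\tau^{|\mathbf i|/2}E_\mu H_{\mathbf i}$. Thus $F_{\mu,\tilde\mu}(\tau)$ is the inner product of two normal likelihood ratios. A Gaussian integral gives its value as $\det(I-\tau^2\Omega\tilde\Omega)^{-1/2}$.

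The matrix $\Omega$ is supported on the span of $\phi$ and the response coordinate, where it equals
$$
\Omega_0=\begin{pmatrix}\nu-1&\sqrt{\rho\nu}\\ \sqrt{\rho\nu}&0\end{pmatrix}.
$$
With $\Xi=\Omega_0\,\mathrm{diag}(\chi,1)$, the determinant is $\det(I-\tau\Xi)\det(I+\tau\Xi)$. This gives the formula, and the case of $z$ alone is the same calculation.

If $|\chi|\le1/16$ and $|\tau|\le2$, the determinant differs from one by at most $9\rho\nu|\chi|+4(1-\nu)\chi^2<0.6$. The remaining claims follow from $1-t\ge e^{-2.5t}$ on $[0,0.6]$. ∎

**Lemma 2.** *Let $0<\delta\le1/4$ and $\xi\in\{-1,1\}$. Let $\mu$ be a distribution on $\mathbb R^{d_1}\times\mathbb R^{d_2}$ whose components along unit vectors $\pi_1\in\mathbb R^{d_1}$ and $\pi_2\in\mathbb R^{d_2}$ are $r+\delta\xi$ and $-r+\delta\xi$, with $r\sim N(0,1)$. Its remaining components are independent standard normal. Define $\tilde\mu$ in the same way from $\tilde\xi,\tilde\pi_1,\tilde\pi_2$, and let $a_j=\pi_j'\tilde\pi_j$.*

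*(a) If $\mu=\tilde\mu$ and $0\le\tau<1/2$, then $F_{\mu,\mu}(\tau)\le(1-2\tau)^{-2}$.*

*(b) If $|a_1|,|a_2|\le1/32$, the series converges on a neighborhood of $|\tau|\le2$, and on that disk*
$$
|F_{\mu,\tilde\mu}(\tau)|\le\big|\exp\{\tau\delta^2(a_1+a_2)\xi\tilde\xi\}\big|\;\exp(24|a_1a_2|).
$$

*Proof.* Let $H_i$ be the orthonormal Hermite polynomials in one variable, and put
$$
m_{ij}(\xi)=E\{H_i(r+\delta\xi)H_j(-r+\delta\xi)\}.
$$
The Hermite expansion of $\mu$ involves only its two special directions. For a standard normal vector $Z$ and unit vectors $\pi,\tilde\pi$, we have $E\{H_i(\pi'Z)H_j(\tilde\pi'Z)\}=1\{i=j\}(\pi'\tilde\pi)^i$. Therefore
$$
F_{\mu,\tilde\mu}(\tau)=\sum_{i,j\ge0}(\tau a_1)^i(\tau a_2)^j\,m_{ij}(\xi)\,m_{ij}(\tilde\xi).
$$
The addition formula
$$
H_i(r+t)=\sum_{j=0}^i\binom ij^{1/2}\frac{t^{i-j}}{\sqrt{(i-j)!}}\,H_j(r)
$$
shows that $m_{i0}(\xi)=m_{0i}(\xi)=(\delta\xi)^i/\sqrt{i!}$, and that $EH_i(r+t)^2\le2^i$ for $|t|\le1$. Hence $m_{ij}(\xi)^2\le2^{i+j}$. This proves (a) and the convergence claim in (b).

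For the bound in (b), let $t_j=\tau\delta^2a_j\xi\tilde\xi$. The terms with $i=0$ or $j=0$ sum to
$$
e^{t_1}+e^{t_2}-1=e^{t_1+t_2}-(e^{t_1}-1)(e^{t_2}-1).
$$
The last product has modulus at most $|a_1a_2|$. The terms with $i,j\ge1$ have total modulus at most
$$
\frac{4|a_1|}{1-4|a_1|}\cdot\frac{4|a_2|}{1-4|a_2|}\le21|a_1a_2| .
$$
Since $|e^{-t_1-t_2}|\le1.01$, we obtain $|F_{\mu,\tilde\mu}(\tau)|\le|e^{t_1+t_2}|\,(1+24|a_1a_2|)$. ∎
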